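\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\bk}{\mathbf k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sT}{\mathsf T}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sP}{\mathsf P}
\newcommand{\sC}{\mathsf C}
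\newcommand{\sz}{\mathsf z}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Counting in Birkhoff's problem]{Counting in Birkhoff's subgroup problem:\\ dependence on the prime and on the ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20K01, 16G20; Secondary 11G05, 20E42.}
\keywords{Birkhoff's problem, submodule categories, invariant subspaces, Hall polynomials, PORC functions}

\begin{abstract}
Birkhoff's problem asks for the subgroups of a finite abelian $p$-group up to automorphisms of the group. Its linear analogue concerns invariant subspaces of a nilpotent operator over $\F_p$. Fix the type of the group and of the subgroup. We prove that the number of classes need not be a polynomial in $p$, not even on residue classes. We also prove, for every prime $p$, that the two problems can have different numbers of classes. Consequently, for large $n$ no type-preserving bijection exists between the indecomposable embeddings over $\Z/p^n$ and those over $\F_p[t]/(t^n)$. Both phenomena occur for subgroups $(\Z/p^N)^3$, and neither occurs for subgroups with two generators.
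\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\co$ be a complete discrete valuation ring with uniformizer $\pi$ and finite residue field $\bk$ of order $q$. A finite $\co$-module has \emph{type} $\lambda$ if it is isomorphic to $M_\lambda=\bigoplus_i\co/\pi^{\lambda_i}$. These modules are the finite abelian $p$-groups when $\co=\Z_p$, and the nilpotent linear operators when $\co=\bk[[t]]$.

The classical counts of submodules see nothing of $\co$ except $q$. The number of submodules of type $\mu$ in $M_\lambda$ is a polynomial in $q$; see \cite{Bu94}. By Hall's theorem this stays true when the type of the quotient is prescribed as well \cite[Chapter II]{Mac95}.

Birkhoff \cite{Bi35} raised the problem of classifying subgroups up to automorphisms of the ambient group. Richman and Walker \cite{RW99} solved it for groups of exponent dividing $p^5$. Ringel and Schmeier \cite{RS08} solved the linear version for operators with $t^6=0$, and they showed that the problem is wild from exponent $7$ on \cite{RS06}. The corresponding count is
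\[
b_{\lambda,\mu}(\co)=\#\,\bigl(\{U\subseteq M_\lambda\mid U\cong M_\mu\}/\Aut(M_\lambda)\bigr).
\]
Wildness alone does not rule out a uniform answer, as Kac's polynomials for quivers show \cite{Ka83}. Indeed, the number of $\Aut(M_\lambda)$-orbits of elements of $M_\lambda$ does not depend on $\co$ \cite{DP11}, and the number of orbits of pairs of elements is a polynomial in $q$ \cite{AP14}.

Gao, K\"ulshammer, Kvamme and Psaroudakis \cite{GKKP24} compared the two rings directly. For $n\le3$ and any finite acyclic quiver, they matched the indecomposables of the monomorphism categories over $\Z/p^n$ and over $\F_p[t]/(t^n)$, preserving the type of the module at each vertex. Whether such a bijection exists for all $n$ has remained open, already for the quiver $A_2$ of Birkhoff's problem; see the discussions in \cite{GKKP24,Kv24}.

\subsection{Goal}

We answer the following two questions.
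\begin{itemize}
\item[(1)] Is $b_{\lambda,\mu}(\Z_p)$ always a polynomial in $p$?
\item[(2)] Is $b_{\lambda,\mu}(\Z_p)$ always equal to $b_{\lambda,\mu}(\F_p[[t]])$?
\end{itemize}
Both answers are negative, and three is the least number of parts of $\mu$ for which this happens.

\subsection{Main results}

A single number $b_{\lambda,\mu}(\co)$ is a sum over a wild classification problem. We therefore study linear combinations of these numbers. Let $\cR=\Q[q,q^{-1},(q+1)^{-1}]$, and let $\cN$ be the $\cR$-module spanned by the functions
\[
\co\longmapsto b_{\lambda,(N,N,N)}(\co),\qquad \lambda\text{ a partition},\quad N\ge0 .
\]

For $g\in\GL_3(\co)$, let $X_g$ be the set of $g$-stable lattices of rank $3$. This is the set of rational points of an affine Springer fibre \cite{KL88}. Consider the following matrices indexed by $X_g$. The matrix $\sT$ records the inclusions of colength one, and $\sT^\vee$ is its transpose. The diagonal matrix $\sD$ counts the stable sublattices of colength one. The matrix $\sz$ is multiplication by $\pi$. Let $\tau$ be the average over $g$ of the diagonal entry at the standard lattice.

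\begin{mainthm}[Theorem~\ref{thm:walks}]\label{A}
If $\mathsf W$ is a noncommutative polynomial in $\sT,\sT^\vee,\sD,\sz^{\pm1}$ with coefficients in $\cR$, then $\tau(\mathsf W)\in\cN$.
\end{mainthm}

The proof starts from two classical tools: the description of embeddings by valuated groups \cite{RW79,HRW84}, and orbit counting by Burnside's lemma as in \cite{Ka83}. The new point is that well-chosen patterns of Ulm invariants isolate $\sT$ and $\sD$.

Using $\sD$, we can require a walk in $X_g$ to pass through lattices that are cyclic over $\co[g]$. These lattices form an abelian group, so we obtain random walks on abelian groups. The simplest walk counts products of linear polynomials that are constant modulo a cubic. A congruence modulo $5$ relates this count to an elliptic curve over $\Q(\sqrt5)$.

Following Higman \cite{Hi60}, a function on the primes is called \emph{PORC} if, for some modulus, it agrees on each residue class with a polynomial over $\Q$. We allow finitely many exceptional primes. Elliptic curves were used by du~Sautoy and Vaughan-Lee \cite{dSV12} to violate this property in a different enumeration of $p$-groups.

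\begin{mainthm}[Theorem~\ref{thm:prime}]\label{B}
There exist $\lambda$ and $N$ such that $p\mapsto b_{\lambda,(N,N,N)}(\Z_p)$ is not PORC. In particular, it is not a polynomial in $p$.
\end{mainthm}

Longer steps detect the characteristic of $\co$. By Theorem~\ref{A}, Birkhoff's numbers determine the spectral measures of our random walks. The atoms of these measures are sums of roots of unity. In characteristic $p$ the orders of these roots grow at most linearly with the length of the step, whereas in characteristic zero they grow faster.

\begin{mainthm}[Theorem~\ref{thm:ring}, Corollary~\ref{cor:bijection}]\label{C}
Let $\co$ have characteristic zero and residue field $\bk$. There exist $\lambda$ and $N$ such that
\[
b_{\lambda,(N,N,N)}(\co)\ne b_{\lambda,(N,N,N)}(\bk[[t]]).
\]
Hence, for every prime $p$ and all sufficiently large $n$, no bijection between the isomorphism classes of indecomposable embeddings $U\subseteq M$ over $\Z/p^n$ and over $\F_p[t]/(t^n)$ preserves the types of $U$ and $M$.
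\end{mainthm}

Each $b_{\lambda,\mu}$ is the sum of its refinements by the type of $M/U$. So Theorems~\ref{B} and~\ref{C} also hold for some of those refinements, and Hall's theorem has no analogue for orbits. The number of generators in the two theorems is optimal.

\begin{mainthm}[Theorem~\ref{thm:two}]\label{D}
If $\mu$ has at most two parts, then $b_{\lambda,\mu}(\co)$ is a polynomial in $q$ with integer coefficients which does not depend on $\co$.
\end{mainthm}

\subsection{Perspectives}

Our proofs find the anomalies in linear combinations of the $b_{\lambda,\mu}$, and they do not name an individual partition $\lambda$. It would be interesting to know the least exponent $n$ at which $\Z/p^n$ and $\F_p[t]/(t^n)$ behave differently, as a function of $p$.

We also make essential use of the type of the subgroup, because it is what closes up the walks. We do not know whether the total number $\sum_\mu b_{\lambda,\mu}(\Z_p)$ is always PORC.

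\subsection{Organization}

Section~\ref{sec:val} translates embeddings into valuated modules. In Section~\ref{sec:op} we introduce the operators on stable lattices and prove Theorem~\ref{A}. Their restriction to cyclic lattices is computed in Section~\ref{sec:cyc}. Theorems~\ref{B} and~\ref{C} are proved in Sections~\ref{sec:prime} and~\ref{sec:ring}, respectively. Section~\ref{sec:two} treats the case of two generators.

\section{Embeddings and valuated modules}\label{sec:val}

In this section we recall how an embedding is encoded by a filtration of the submodule. The material is classical (cf.\ \cite{RW79,HRW84}), and we include a short proof.

\subsection{Ulm invariants}

Throughout, $K$ is the fraction field of $\co$, and $v$ is the valuation with $v(\pi)=1$, extended to an algebraic closure of $K$. We write $m_i(\lambda)$ for the number of parts of $\lambda$ equal to $i$.

\begin{definition}
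A \emph{valuated module} is a finite $\co$-module $U$ with submodules $U=U_0\supseteq U_1\supseteq\cdots$ such that $\pi U_i\subseteq U_{i+1}$ for all $i$, and $U_i=0$ for large $i$. Its \emph{Ulm invariants} are $f_i(U)=\dim_\bk\soc_iU$ for $i\ge0$, where
\[
\soc_iU=\ker\bigl(\pi:U_i/U_{i+1}\to U_{i+1}/U_{i+2}\bigr).
\]
\end{definition}

Morphisms are the linear maps that respect the filtrations. A morphism $\phi:U\to V$ is a \emph{strict injection} if $\phi^{-1}(V_i)=U_i$ for all $i$, that is, if $\gr\phi$ is injective. Since $\pi$ acts nilpotently on $\gr U$, this holds if and only if $\phi$ is injective on every $\soc_iU$.

We give $M_\lambda$ the filtration $\pi^iM_\lambda$. Then $f_i(M_\lambda)=m_{i+1}(\lambda)$. A submodule $U\subseteq M_\lambda$ inherits the filtration $U\cap\pi^iM_\lambda$.

\subsection{Orbits of submodules}

\begin{proposition}\label{prop:ulm}
Taking the induced filtration gives a bijection from the $\Aut(M_\lambda)$-orbits of submodules of $M_\lambda$ to the isomorphism classes of valuated modules $U$ with $f_i(U)\le m_{i+1}(\lambda)$ for all $i$.
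\end{proposition}

\begin{proof}
Put $Z_n=\co/\pi^n$. A linear map $U\to Z_n$ is a morphism if and only if it kills $U_n$, because $\pi^{n-i}U_i\subseteq U_n$ for $i\le n$. Moreover, $U/U_n$ is a module over the self-injective ring $\co/\pi^n$. This has two consequences.
\begin{itemize}
\item[(i)] A morphism to any $M_\lambda$ extends along any strict injection.
\item[(ii)] Every linear map $\soc_{n-1}U\to\pi^{n-1}Z_n$ is induced by a morphism $U\to Z_n$.
\end{itemize}
We have $\soc_iZ_n=0$ for $i\ne n-1$. So (ii) gives a morphism $\iota:U\to I=\bigoplus_iZ_{i+1}^{f_i(U)}$ that is bijective on every $\soc_i$. It follows that $U$ has a strict injection into $M_\lambda$ exactly when $f_i(U)\le m_{i+1}(\lambda)$ for all $i$.

Let $\phi:U\to M_\lambda$ be a strict injection. By (i), $\phi=\tilde\phi\iota$ for a morphism $\tilde\phi:I\to M_\lambda$. This morphism is injective on every $\soc_i$, hence is a strict injection. It splits, by (i) applied to the identity of $I$. Thus there is an isomorphism $M_\lambda\cong I\oplus I'$ taking $\phi$ to $(\iota,0)$. By the Krull--Schmidt theorem, the isomorphism class of $I'$ does not depend on $\phi$. Therefore any two strict injections of $U$ differ by an automorphism of $M_\lambda$.
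\end{proof}

For a finitely supported sequence $f=(f_i)_{i\ge0}$ of nonnegative integers, let $u_{f,\mu}(\co)$ be the number of isomorphism classes of valuated modules of type $\mu$ with Ulm invariants $f$.

\begin{corollary}\label{cor:ulm}
We have $b_{\lambda,\mu}=\sum_fu_{f,\mu}$, summed over the $f$ with $f_i\le m_{i+1}(\lambda)$ for all $i$. Each $u_{f,\mu}$ is an integral linear combination of the $b_{\lambda,\mu}$, with coefficients independent of $\co$.
\end{corollary}

\begin{proof}
The first statement is Proposition~\ref{prop:ulm}. The second follows by M\"obius inversion.
\end{proof}

\section{Operators on stable lattices}\label{sec:op}

In this section we prove Theorem~\ref{A}.

\subsection{The operators}

Let $L_0=\co^3\subset K^3$, and give $G=\GL_3(\co)$ its Haar probability measure. For $g\in G$, let $X_g$ be the set of lattices $L\subset K^3$ with $gL=L$. An \emph{operator} $\mathsf W$ assigns to each ring $\co$ and each $g\in G$ a row-finite rational matrix $\mathsf W_g(L,L')$ indexed by $X_g$. Operators form an $\cR$-algebra. We set
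\[
\tau(\mathsf W)=\int_G\mathsf W_g(L_0,L_0)\,dg,
\]
which is a function of $\co$. For all operators below, the integrand depends only on which members of a finite set of lattices are $g$-stable. So it is locally constant.

For $0\le d\le3$, put $\sT_d(L,L')=1$ if $L'\subseteq L$ and $L/L'\cong\bk^d$, and $\sT_d(L,L')=0$ otherwise. Write
\[
\sT=\sT_1,\qquad \sz=\sT_3,\qquad \sT^\vee=\sz^{-1}\sT_2 .
\]
Then $\sT^\vee$ is the transpose of $\sT$, and $\sz$ commutes with all the operators that we consider. Let $\sD$ be the diagonal operator whose entry at $L$ is the number of $g$-stable lines in $L/\pi L$. This is also the number of $g$-stable planes, since a matrix is similar to its transpose.

Call a chain of lattices $\La_0\supseteq\La_1\supseteq\cdots$ \emph{admissible} if $\pi\La_i\subseteq\La_{i+1}$ for all $i$. Put $d_i=\dim\La_{i-1}/\La_i$ and
\begin{equation}\label{eq:angle}
w_i=\dim\ker\bigl(\pi:\La_{i-1}/\La_i\to\La_i/\La_{i+1}\bigr)=\dim\,(\pi\La_{i-1}\cap\La_{i+1})/\pi\La_i .
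\end{equation}
Thus $w_i$ is the dimension of the intersection of two subspaces of $\La_i/\pi\La_i$, of dimensions $d_i$ and $3-d_{i+1}$. In particular,
\begin{equation}\label{eq:ineq}
w_i\le d_i,\qquad w_i\le 3-d_{i+1}.
\end{equation}
For a word $w=(w_1,\dots,w_m)$ with $m\ge0$, let $\sF[w](L,L')$ be the number of admissible chains $L=\La_0\supseteq\dots\supseteq\La_{m+1}=L'$ in $X_g$ that have the invariants \eqref{eq:angle}. Let $\cB$ be the $\cR$-algebra generated by $\sz^{\pm1}$ and all the $\sF[w]$.

\subsection{Averages as orbit counts}

\begin{proposition}\label{prop:B}
We have $\tau(\cB)\subseteq\cN$.
\end{proposition}

\begin{proof}
The module $\cN$ contains the constant function $1$, which is the case $N=0$. So it suffices to treat $\tau(\sF[w^1]\cdots\sF[w^r]\sz^{-j})$ with $r\ge1$. This vanishes if $j<0$, so assume $j\ge0$. Put $N=j+r$ and
\[
f=(w^1,0,3,0,\ w^2,0,3,0,\ \dots,\ w^r,0,3,0,\ 0,0,\dots).
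\]
A valuated structure on $L_0/\pi^NL_0$ is the same as an admissible chain that starts at $L_0$ and is eventually equal to $\pi^NL_0$. Its Ulm invariants are the numbers \eqref{eq:angle}.

By \eqref{eq:angle}, we have $w_i=3$ if and only if $\La_i=\La_{i+1}=\pi\La_{i-1}$. In that case $w_{i-1}=w_{i+1}=0$ automatically. Also, the last nontrivial step of a chain has a nonzero invariant, so the chain is constant after the last entry $3$ of $f$. Hence the number of $g$-stable chains with Ulm invariants $f$ is
\[
\bigl(\sF[w^1]\,\sz\cdots\sF[w^r]\,\sz\bigr)_g(L_0,\pi^NL_0)=\bigl(\sF[w^1]\cdots\sF[w^r]\,\sz^{-j}\bigr)_g(L_0,L_0).
\]
The group $G$ maps onto $\Aut(L_0/\pi^NL_0)$. By Burnside's lemma, the average of this number over $g$ is $u_{f,(N,N,N)}(\co)$. It lies in $\cN$ by Corollary~\ref{cor:ulm}.
\end{proof}

\subsection{Three Ulm patterns}

\begin{lemma}\label{lem:three}
The following identities hold:
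\begin{align*}
\sF[\varnothing]&=1+\sT_1+\sT_2+\sz,\\
\sF[2]&=\sT_2+\sz\sD+\sz\sT_1,\\
\sF[2,1,2]&=\sz\,(\sT_2+2\sz\sD+\sz\sT_1).
\end{align*}
\end{lemma}

\begin{proof}
The first identity is the definition. The condition $w_1=2$ holds in exactly three cases:
\begin{itemize}
\item[(a)] $(d_1,d_2)=(2,0)$;
\item[(b)] $(d_1,d_2)=(2,1)$ and $\La_2=\pi\La_0$;
\item[(c)] $(d_1,d_2)=(3,1)$.
\end{itemize}
They contribute $\sT_2$, $\sz\sD$ and $\sz\sT_1$, respectively.

For the word $(2,1,2)$, the inequalities \eqref{eq:ineq} force $d_2=1$ and $d_3=2$. The condition $w_2=1$ then says that $\La_3=\pi\La_1$. The condition $w_1=2$ says that we are in case (b) or (c). The condition $w_3=2$ says that $\La_4=\La_3$ or $\La_4=\pi\La_2$.

In case (b), $\La_1$ is any stable lattice with $\La_0/\La_1\cong\bk^2$, and $\La_4$ is $\pi\La_1$ or $\pi^2\La_0$. This contributes $\sz\sT_2+\sz^2\sD$. In case (c), $\La_2$ is any stable sublattice of colength one in $\pi\La_0$, and $\La_4$ is $\pi^2\La_0$ or $\pi\La_2$. This contributes $\sz^2\sD+\sz^2\sT_1$.
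\end{proof}

\begin{theorem}\label{thm:walks}
If $\mathsf W$ belongs to the $\cR$-algebra generated by $\sT,\sT^\vee,\sD$ and $\sz^{\pm1}$, then $\tau(\mathsf W)\in\cN$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:three}, $\sz^2\sD=\sF[2,1,2]-\sz\sF[2]$, so $\sD\in\cB$. Then $\sT_1+\sT_2$ and $\sz\sT_1+\sT_2$ belong to $\cB$. Hence so do $(1-\sz)\sT_1$ and $(1-\sz)\sT_2$. It follows that $(1-\sz^j)\sT$ and $(1-\sz^j)\sT^\vee$ lie in $\cB$ for every $j\ge1$.

We may assume that $\mathsf W$ is a monomial. Let $m$ be the number of its letters $\sT$ and $\sT^\vee$. Then $(1-\sz^j)^m\mathsf W\in\cB$ for every $j\ge1$. The operators $\sT,\sT^\vee,\sD,\sz$ change the valuation of the covolume of a lattice by $1,-1,0,3$, respectively. Therefore $\tau(\sz^i\mathsf W)=0$ for all large $i$, uniformly in $\co$. For large $j$ we obtain $\tau(\mathsf W)=\tau((1-\sz^j)^m\mathsf W)$, and Proposition~\ref{prop:B} applies.
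\end{proof}

\section{Walks on cyclic lattices}\label{sec:cyc}

In this section we restrict our walks to an abelian group, and we evaluate the first family of moments.

\subsection{Reduction to a group algebra}

The entries of $\sD$ lie in the set
\[
\{0,\ 1,\ 2,\ 3,\ q+1,\ q+2,\ q^2+q+1\}.
\]
Let $\sP$ be the product of the factors $(\sD-c)/(1-c)$ over the six listed values $c\ne1$. Each $1-c$ is a unit of $\cR$, and $\sP$ is the diagonal projection onto the lattices with exactly one stable line. For $n\ge1$ define
\[
\sC_n=\sz^{-n}\,\sP\,\sT^{3n}\,\sP,\qquad \sC_n^\vee=\sz^{n}\,\sP\,(\sT^\vee)^{3n}\,\sP .
\]
These operators are transposes of each other. By Theorem~\ref{thm:walks},
\begin{equation}\label{eq:moments}
\tau\bigl(\sP\,\sC_n^a(\sC_n^\vee)^b\bigr)\in\cN\qquad(a,b\ge0).
\end{equation}

Let $Y\subset G$ be the open and closed set of $g$ that have exactly one stable line in $L_0/\pi L_0$. The integrand in \eqref{eq:moments} vanishes outside $Y$. For $g\in Y$, the reduction $\bar g$ is either a single Jordan block, or has a characteristic polynomial with an irreducible quadratic factor.

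Put $A=\co[g]$ and $A_K=A\otimes K$. The reduced characteristic polynomial of $g$ is the same on all lattices in $X_g$. So $L\in X_g$ has exactly one stable line if and only if $L/\pi L$ is cyclic over $A$. By Nakayama's lemma we may identify $L_0$ with $A$, and these lattices are then the $uA$ with $u\in A_K^\times$. Those with the same covolume as $L_0$ form the abelian group
\[
\Gamma_g=\{u\in A_K^\times\mid \det u\in\co^\times\}/A^\times .
\]

For $u\in\Gamma_g$, let $\gamma_n(u)$ be the number of chains of $A$-modules from $A$ down to $\pi^nuA$ in which each step has $\co$-length one. Thus $\gamma_n(u)=0$ unless $\pi^nu\in A$. Set
\[
\gamma_n=\sum_u\gamma_n(u)\,[u]\in\Z[\Gamma_g],\qquad \gamma_n^*=\sum_u\gamma_n(u)\,[u^{-1}].
\]
We have $\sC_n(uA,u'A)=\gamma_n(u^{-1}u')$. This gives the following.

\begin{lemma}\label{lem:group}
For $g\in Y$, the $(L_0,L_0)$ entry of $\sP\,\sC_n^a(\sC_n^\vee)^b$ is the coefficient of the identity in $\gamma_n^a(\gamma_n^*)^b$.
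\end{lemma}

\subsection{The moments of \texorpdfstring{$\sC_1$}{C1}}

For a monic cubic $\xi\in\bk[x]$, put $J_\xi=(\bk[x]/\xi)^\times/\bk^\times$. Let $H_\xi\subseteq J_\xi$ be the set of classes of polynomials of degree at most one that are prime to $\xi$. Define
\[
S_m(q)=\#\{(\xi,h_1,\dots,h_m)\mid h_i\in H_\xi,\ h_1\cdots h_m=1\text{ in }J_\xi\}.
\]

\begin{proposition}\label{prop:Sm}
For $m\ge1$,
\[
q^2\,\tau(\sC_1^m)=(1-q^{-1})\bigl(1+q^{-1}(q-1)^{m-1}+q^{m-3}\bigr)+q^{m-7}S_m(q).
\]
In particular, the function $\co\mapsto S_m(q)$ belongs to $\cN$.
\end{proposition}

\begin{proof}
We compute the coefficient $c(g)$ of the identity in $\gamma_1^m$. Suppose first that the characteristic polynomial of $\bar g$ has an irreducible quadratic factor. Then $A=\co\times\co'$ with $\co'$ unramified of degree two. No step of $\co$-length one is possible in $\co'$, so $\gamma_1=[(\pi^2,\pi^{-1})]$. This element has infinite order, and $c(g)=0$.

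Now suppose that $\bar g$ is a Jordan block. There are $q-1$ such conjugacy classes in $\GL_3(\bk)$, each with centralizer of order $q^2(q-1)$. So this case has probability $q^{-2}$. Let $\theta=g-a$, where $a\in\co$ is a fixed lift of the eigenvalue. Its characteristic polynomial has the form
\[
x^3+\pi(\alpha_1x^2+\alpha_2x+\alpha_3).
\]
The map from matrices to characteristic polynomials is smooth at cyclic matrices. Hence, given $\bar g$, the vector $(\alpha_1,\alpha_2,\alpha_3)$ is uniformly distributed in $\co^3$.

The ring $A$ is local with maximal ideal $\fm=(\pi,\theta)$ and residue field $\bk$. An element $u$ in the support of $\gamma_1$ satisfies $\pi u\in\fm$, so
\begin{equation}\label{eq:step}
\pi u=a_0\pi+a_1\theta+a_2\theta^2\qquad(a_i\in\co).
\end{equation}
If $a_0$ or $a_1$ is a unit, then $A/\pi uA$ has a principal maximal ideal. It is then uniserial, and $\gamma_1(u)=1$. We distinguish three cases.

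\textbf{Case 1:} $\alpha_3$ is a unit. This has conditional probability $1-q^{-1}$. Here $A$ is a discrete valuation ring, $\Gamma_g$ is trivial, and $c(g)=1$.

\textbf{Case 2:} $\pi\mid\alpha_3$, and either $\alpha_2$ is a unit or $v(\alpha_3)=1$. Put $y=\theta^2/\pi$. Then
\[
\theta y=-(\alpha_1\theta^2+\alpha_2\theta+\alpha_3)\in\fm,\qquad y^2=-\bigl(\alpha_1\theta y+\alpha_2y+(\alpha_3/\pi)\theta\bigr).
\]
So $A'=A+\co y$ is a ring, $\fm$ is an ideal of $A'$, and $A'/\fm=\bk[y]/(y^2+\bar\alpha_2y)$.

By the Newton polygon, $\theta$ has an eigenvalue $\theta_1$ of valuation $1/2$ or $2/3$. If $a_1$ is a unit in \eqref{eq:step}, then $v(u(\theta_1))<0$. Otherwise $u\in A'$, and $u\in(A')^\times$ because $\det u$ is a unit. Hence a product of elements of the support can be trivial only if all its factors lie in $(A')^\times$.

Conversely, every $u\in(A')^\times$ has the form \eqref{eq:step} with $a_0$ a unit, so $\gamma_1(u)=1$. Thus $c(g)=|(A')^\times/A^\times|^{m-1}$. This equals $(q-1)^{m-1}$ if $\alpha_2$ is a unit, which has conditional probability $q^{-1}(1-q^{-1})$. It equals $q^{m-1}$ in the remaining subcase, which has conditional probability $q^{-2}(1-q^{-1})$.

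\textbf{Case 3:} $\pi\mid\alpha_2$ and $\pi^2\mid\alpha_3$. Now $\beta=\theta/\pi$ is integral. Let $\xi$ be the reduction of its characteristic polynomial. Each monic cubic $\xi$ occurs with conditional probability $q^{-6}$.

The elements \eqref{eq:step} are the $u=a_0+a_1\beta+\pi a_2\beta^2$. Such an element has unit determinant exactly when $\bar a_0+\bar a_1x$ is prime to $\xi$, and then $\gamma_1(u)=1$. So $\gamma_1$ is the sum of all the elements of $\co[\beta]^\times/A^\times$ that lie over $H_\xi\subseteq J_\xi$. The surjection $\co[\beta]^\times/A^\times\to J_\xi$ has kernel $(\co+\pi\co[\beta])^\times/A^\times$, of order $q$. Therefore
\[
c(g)=q^{m-1}\,\#\{(h_1,\dots,h_m)\in H_\xi^m\mid h_1\cdots h_m=1\}.
\]

Adding the three cases gives the formula. The last assertion follows from \eqref{eq:moments}.
\end{proof}

\section{Dependence on the prime}\label{sec:prime}

In this section we prove Theorem~\ref{B} by studying $S_{10}(p)$ modulo $5$.

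\subsection{A congruence}

Let $\omega$ be a root of $\omega^2+\omega-1$, and let $F=\Q(\omega)=\Q(\sqrt5)$. Consider the elliptic curve
\[
\cE:\quad y^2=\phi_\omega(d),\qquad \phi_\omega(d)=(d+1)(d^2+\omega d+1),
\]
over $F$. The discriminant of $\phi_\omega$ is $-(2-\omega)^3(2+\omega)$, and $2-\omega$ and $2+\omega$ have norms $5$ and $1$. So $\cE$ has good reduction away from $10$. For a prime $p\equiv\pm1\pmod5$, let $\omega_1,\omega_2\in\F_p$ be the two roots of $\omega^2+\omega-1$, and put
\[
a(p,\omega_i)=-\sum_{d\in\F_p}\Bigl(\frac{\phi_{\omega_i}(d)}{p}\Bigr),\qquad a(p)=a(p,\omega_1)+a(p,\omega_2).
\]
The $a(p,\omega_i)$ are the traces of Frobenius of $\cE$ at the two primes of $F$ above $p$.

\begin{proposition}\label{prop:cong}
If $p\equiv-1\pmod5$, then $S_{10}(p)\equiv1-2a(p)\pmod5$.
\end{proposition}

\begin{proof}
The group $(\Z/5)^2$ acts on the set counted by $S_{10}(p)$, rotating the first five and the last five of the $h_i$. Counting its fixed points gives
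\[
S_{10}(p)\equiv\#\{(\xi,h_1,h_2)\mid h_i\in H_\xi,\ (h_1h_2)^5=1\}\pmod5 .
\]
Since $\xi$ has degree three, $h_1h_2=1$ forces $h_1=h_2=1$. This accounts for $p^3$ triples.

The order of $J_\xi$ is one of $(p-1)^2$, $p(p-1)$, $p^2$, $p^2+p+1$ and $p^2-1$. Only the last is divisible by $5$. It occurs when $\xi=(x-c)\eta$ with $\eta$ an irreducible quadratic. Translating $x$, we may assume $c=0$ at the cost of a factor $p$. We normalize $h_i=1+r_ix$ with $r_i\in\F_p$. Evaluation at a root $x_0$ of $\eta$ then identifies $J_\xi$ with $\F_{p^2}^\times$, and the remaining triples are given by
\begin{equation}\label{eq:zeta}
(1+r_1x_0)(1+r_2x_0)=\zeta,
\end{equation}
where $\zeta$ is a primitive fifth root of unity.

Passing to the other root of $\eta$ replaces $\zeta$ by $\zeta^{-1}$. So we let $x_0$ range over $\F_{p^2}\setminus\F_p$, and we take one $\zeta$ for each of the two values $\omega=\zeta+\zeta^{-1}\in\F_p$. Each $x_0$ is uniquely an $\F_p^\times$-multiple of an element $\zeta+s$ with $s\in\F_p$. Rescaling the $r_i$, we may assume $x_0=\zeta+s$ at the cost of a factor $p-1$. Let $n_\omega$ be the resulting number of solutions $(s,r_1,r_2)$.

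We have $x_0^2=(\omega+2s)\zeta+s^2-1$, and the norm $s^2+\omega s+1$ of $x_0$ is nonzero. So \eqref{eq:zeta} is equivalent to
\[
r_1+r_2=\frac{1-\omega-2s-s^2}{s^2+\omega s+1},\qquad r_1r_2=\frac{s+1}{s^2+\omega s+1}.
\]
Taking the discriminant shows that $n_\omega$ is the number of solutions $(s,e)\in\F_p^2$ of
\[
e^2=s^4-2(\omega+1)s^2-8s+(\omega+1)(\omega-3).
\]
The substitution $e=s^2-(\omega+1)-2d$ turns this equation into
\[
ds^2-2s-\bigl(d^2+(\omega+1)d+\omega+1\bigr)=0 .
\]
For $d\ne0$ this is a quadratic in $s$ with discriminant $4\phi_\omega(d)$. For $d=0$ it has one solution, whereas $\phi_\omega(0)=1$. Hence $n_\omega=p-1-a(p,\omega)$, and
\[
S_{10}(p)\equiv p^3+p(p-1)\bigl(2p-2-a(p)\bigr)\equiv1-2a(p)\pmod5 .\qedhere
\]
\end{proof}

\subsection{The \texorpdfstring{$5$}{5}-torsion of the curve}

We need the traces of Frobenius above one prime.

\begin{lemma}\label{lem:19}
We have $a(19,4)=0$ and $a(19,14)=-8$.
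\end{lemma}

\begin{proof}
Since $\phi_\omega(d^{-1})=d^{-3}\phi_\omega(d)$, the nonsquares $d$ contribute $0$ to the character sum, while a nonzero square and its inverse contribute equally. The nonzero squares modulo $19$ are $1$ and the inverse pairs $\{4,5\}$, $\{6,16\}$, $\{7,11\}$, $\{9,17\}$. The relevant values are
\[
\begin{array}{c|cccccc}
d&0&1&4&6&7&9\\\hline
\phi_4(d)&1&12&13&9&16&2\\
\phi_{14}(d)&1&13&4&11&6&9
\end{array}
\]
So the two character sums are $1-1+2(-1+1+1-1)=0$ and $1-1+2\cdot4=8$.
\end{proof}

\begin{proposition}\label{prop:notperiodic}
There is no integer $M$ such that, for all large primes $p\equiv-1\pmod5$, the residue of $a(p)$ modulo $5$ depends only on $p$ modulo $M$.
\end{proposition}

\begin{proof}
Suppose that $M$ exists. We may assume $5\mid M$. Let $\rho_1$ and $\rho_2$ be the representations of $\mathrm{Gal}(\overline F/F)$ on the $5$-torsion of $\cE$ and of its conjugate curve. At a good prime of degree one above $p\ne5$, the characteristic polynomial of Frobenius on $\rho_1$ is $X^2-a(p,\omega_i)X+p$, for the corresponding root $\omega_i$. For $\rho_2$ one takes the other root; see \cite[Chapters V and VII]{Si09}. The cyclotomic character $\epsilon$ modulo $5$ takes the values $\pm1$ on this Galois group.

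Let $\sigma$ be a Frobenius element at the prime above $19$ where $\omega\equiv14$. By Lemma~\ref{lem:19}, the traces of $\sigma$ on
\[
\rho_1,\quad\rho_2,\quad\epsilon\rho_1,\quad\epsilon\rho_2
\]
are $2,0,-2,0$. The characteristic polynomial of $\rho_1(\sigma)$ has discriminant $3$, a nonsquare modulo $5$. So $\rho_1$ is irreducible over $\F_5$. Since $F$ is real, a complex conjugation acts with the eigenvalues $1$ and $-1$, and hence $\rho_1$ is absolutely irreducible. Comparing the traces of $\sigma$, we see that it is not a constituent of any of the other three representations.

Let $\Delta$ be a finite quotient of the Galois group through which $\rho_1$, $\rho_2$ and the cyclotomic character modulo $M$ factor. Consider the function
\[
\Theta=(1-\epsilon)(\tr\rho_1+\tr\rho_2)
\]
on $\Delta$. At a prime of degree one above $p$, its value is $0$ if $p\equiv1$ and $2a(p)$ if $p\equiv-1\pmod5$. By Chebotarev's theorem, each element of $\Delta$ is a Frobenius element at infinitely many primes of degree one. So our assumption implies that $\Theta$ factors through the abelianization $\Delta^{\mathrm{ab}}$. Its linear extension therefore vanishes on the kernel $I$ of $\overline\F_5[\Delta]\to\overline\F_5[\Delta^{\mathrm{ab}}]$.

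The image $\rho_1(I)$ is a nonzero ideal of a matrix algebra. So there is $x\in I$ with $\tr\rho_1(x)=1$. Choose $e\in\overline\F_5[\Delta]$ that acts as the identity on $\rho_1$ and as zero on all other simple modules. Then $ex\in I$ and $\Theta(ex)=1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:prime}
There exist $\lambda$ and $N$ such that $p\mapsto b_{\lambda,(N,N,N)}(\Z_p)$ is not PORC. The same statement holds for the rings $\F_p[[t]]$.
\end{theorem}

\begin{proof}
Suppose that all these functions are PORC. By Proposition~\ref{prop:Sm}, there is a modulus such that, for large $p$, the number $S_{10}(p)$ is given on each residue class by a rational function of $p$. A rational function over $\Q$ that takes integer values at infinitely many integers is a polynomial. After multiplying the modulus by $5$ and by a common denominator of these polynomials, we find that $S_{10}(p)$ modulo $5$ depends only on the residue class of $p$. This contradicts Propositions~\ref{prop:cong} and~\ref{prop:notperiodic}.
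\end{proof}

\section{Dependence on the ring}\label{sec:ring}

In this section we prove Theorem~\ref{C}. Let $p$ be the characteristic of $\bk$, and write $\zeta_m$ for a primitive $m$-th root of unity in $\C$.

\subsection{Spectral measures}

Fix $n\ge1$. For $g\in Y$, let $\nu_g$ be the distribution of $\psi(\gamma_n)\in\C$, where $\psi$ is a Haar-random unitary character of the discrete group $\Gamma_g$. All the $\nu_g$ are supported in the disc of radius $(q^2+q+1)^{3n}$.

The moment $\int\kappa^a\bar\kappa^b\,d\nu_g(\kappa)$ is the coefficient of the identity in $\gamma_n^a(\gamma_n^*)^b$. By Lemma~\ref{lem:group} it is locally constant in $g$. So $\nu_g$ depends weakly continuously on $g$, and we can define the finite measure
\[
\nu_{\co,n}=\int_Y\nu_g\,dg .
\]

\begin{lemma}\label{lem:determined}
Suppose that $\co$ and $\co'$ have the same residue field, and that $b_{\lambda,(N,N,N)}(\co)=b_{\lambda,(N,N,N)}(\co')$ for all $\lambda$ and $N$. Then $\nu_{\co,n}=\nu_{\co',n}$ for all $n$.
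\end{lemma}

\begin{proof}
By \eqref{eq:moments} and Lemma~\ref{lem:group}, the two measures have the same moments. Both have compact support, so they are equal by the Stone--Weierstrass theorem.
\end{proof}

\subsection{Atoms in the two characteristics}

For $j\ge1$, put
\[
e=(q^2-1)(q^3-1),\qquad \Omega_j=\overline\Q\setminus\Q(\zeta_{ep^j})\subset\C .
\]
The set $\Omega_j$ is countable.

\begin{proposition}\label{prop:charp}
If $\co=\bk[[t]]$ and $p^j\ge6n$, then $\nu_{\co,n}(\Omega_j)=0$.
\end{proposition}

\begin{proof}
Fix $g\in Y$. It is enough to show that every atom of $\nu_g$ lies in $\Q(\zeta_{ep^j})$.

We may replace $\Gamma_g$ by the subgroup generated by the support of $\gamma_n$. This subgroup is finitely generated, so its dual is a finite union of tori. On each torus, $\psi(\gamma_n)$ is a Laurent polynomial. A level set of a Laurent polynomial has measure zero unless the polynomial is constant. So every atom is the constant term on one of the tori. It has the form $\sum_u\gamma_n(u)\psi(u)$, summed over the elements $u$ of finite order. It remains to show that the order of such an element divides $ep^j$ when $\gamma_n(u)\ne0$.

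Some power of $u$ lies in $A^\times$, so $u$ is integral over $\co$. By the Cayley--Hamilton theorem,
\[
\co[u]=\co+\co u+\co u^2 .
\]
Since $\pi^nu\in A$, we obtain $\pi^{2n}\co[u]\subseteq A$. The $\bk$-algebra $\co[u]/\pi$ has dimension at most $3$, and $u$ is a unit in it. Hence $(u^e-1)^3\in\pi\co[u]$. In characteristic $p$ it follows that
\[
u^{ep^j}-1=(u^e-1)^{p^j}\in\pi^{2n}\co[u]\subseteq A .
\]
Thus $u^{ep^j}$ is an element of $A$ with unit determinant, that is, a unit of $A$.
\end{proof}

\begin{proposition}\label{prop:char0}
If $\co$ has characteristic zero and $n>j\,v(p)$, then $\nu_{\co,n}(\Omega_j)>0$.
\end{proposition}

\begin{proof}
Consider the $g\in Y$ for which $\beta=(g-1)/\pi^n$ has characteristic polynomial $x^3+c_1x^2+c_2x+c_3$ with
\[
v(c_1)\ge3n+1,\qquad v(c_2)\ge3n+1,\qquad v(c_3)=3n+1 .
\]
They form an open set. It is nonempty, as one sees by taking $g-1$ to be a companion matrix. We show that $\nu_g(\Omega_j)>0$ for each such $g$.

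By the Newton polygon, $A_K$ is a field. So $\Gamma_g$ is the quotient of the unit group of its ring of integers by $A^\times$, and it is finite. Hence each value $\psi(\gamma_n)$ is an algebraic number and an atom of $\nu_g$. Suppose that all these values lie in $\Q(\zeta_{ep^j})$.

Let $m'$ be the prime-to-$p$ part of $|\Gamma_g|$, and put $m=1+ep^jm'$. Then $m$ is prime to $ep\,|\Gamma_g|$. The Galois automorphism that raises the relevant roots of unity to the $m$-th power fixes $\Q(\zeta_{ep^j})$. Therefore
\[
\sum_u\gamma_n(u)\psi(u^m)=\sum_u\gamma_n(u)\psi(u)\qquad\text{for all }\psi .
\]
By Fourier inversion, $\gamma_n(u^m)=\gamma_n(u)$ for all $u\in\Gamma_g$.

Now take $u=1+\beta$, which has unit determinant. The ring
\[
A=\co+\pi^n\co\beta+\pi^{2n}\co\beta^2
\]
is local with residue field $\bk$, and it contains $\pi^nu$. So $\gamma_n(u)\ge1$. On the other hand $\beta^3\in\pi^n\co[\beta]$, which gives
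\[
u^m\equiv1+m\beta+\tbinom m2\beta^2\pmod{\pi^n\co[\beta]} .
\]
Since $v\bigl(\binom m2\bigr)\le j\,v(p)<n$, we have $\pi^nu^m\notin A$. Thus $\gamma_n(u^m)=0$, a contradiction.
\end{proof}

\subsection{Comparison of the two problems}

\begin{theorem}\label{thm:ring}
Let $\co$ have characteristic zero and residue field $\bk$. Then there exist $\lambda$ and $N$ such that $b_{\lambda,(N,N,N)}(\co)\ne b_{\lambda,(N,N,N)}(\bk[[t]])$.
\end{theorem}

\begin{proof}
Choose $j$ so large that $p^j\ge6(j\,v(p)+1)$, and put $n=j\,v(p)+1$. By Propositions~\ref{prop:charp} and~\ref{prop:char0}, the measures $\nu_{\co,n}$ and $\nu_{\bk[[t]],n}$ differ on $\Omega_j$. Now apply Lemma~\ref{lem:determined}.
\end{proof}

\begin{corollary}\label{cor:bijection}
Let $p$ be a prime. For all sufficiently large $n$, no bijection between the isomorphism classes of indecomposable embeddings $U\subseteq M$ of finite modules over $\Z/p^n$ and over $\F_p[t]/(t^n)$ preserves the types of $U$ and $M$.
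\end{corollary}

\begin{proof}
Embeddings satisfy the Krull--Schmidt theorem, and the type of a direct sum is the union of the types of the summands. So such a bijection would give $b_{\lambda,\mu}(\Z_p)=b_{\lambda,\mu}(\F_p[[t]])$ whenever $\lambda_1\le n$. By Theorem~\ref{thm:ring} this fails for large $n$.
\end{proof}

\section{Submodules with two generators}\label{sec:two}

In this last section we work with lattices in $K^2$. Their homothety classes are the vertices of the Bruhat--Tits tree $\mathcal X$, which is regular of valency $q+1$ \cite{Se80}. The next lemma rests on the fact that an intersection of finitely many maximal orders of $\mathrm M_2(K)$ is the intersection of three of them (cf.\ Tu \cite{Tu11}). We prove the form that we need.

\begin{lemma}\label{lem:tree}
Let $\mathcal T$ be a finite tree. The number of $\PGL_2(K)$-orbits of embeddings $\mathcal T\to\mathcal X$ is a polynomial in $\Z[q]$ that depends only on $\mathcal T$.
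\end{lemma}

\begin{proof}
Choose a longest path $\Pi$ in $\mathcal T$, and a vertex at maximal distance $r$ from $\Pi$. Let $o$ be the projection of this vertex to $\Pi$. Together they span a tripod $\mathcal T'$ with centre $o$ and legs of lengths $a,b,r$. Here $a,b\ge r$, because $\Pi$ is a longest path.

The group $\PGL_2(K)$ is $3$-transitive on the ends of $\mathcal X$. So each embedding of $\mathcal T'$ is equivalent to the standard one. In the standard embedding, $\Pi$ consists of the classes of $L_i=\co e_1+\pi^i\co e_2$ for $-a\le i\le b$, and the third leg ends at the class of $\co(e_1+e_2)+\pi^rL_0$. An element fixing this tripod is represented by
\[
g=\begin{pmatrix}g_{11}&g_{12}\\g_{21}&g_{22}\end{pmatrix}\in\GL_2(\co),\qquad \pi^a\mid g_{12},\quad\pi^b\mid g_{21},\quad\pi^r\mid g_{11}-g_{22}.
\]
The matrix $(g-g_{11})/\pi^r$ maps $L_i$ into itself for $r-a\le i\le b-r$. So $g$ fixes every vertex within distance $r$ of these $L_i$.

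A vertex of $\mathcal T$ at distance $h$ from $\Pi$ has $h\le r$, and its projection is at distance at least $h$ from both ends of $\Pi$. Under any extension of the standard embedding, it therefore lies within distance $r$ of one of these $L_i$. Hence the stabilizer of the tripod fixes every extension, and the number of orbits equals the number of extensions. Adding the remaining vertices one at a time shows that this number is a product of factors $q+1-c$, where the integers $c$ depend only on $\mathcal T$.
\end{proof}

\begin{theorem}\label{thm:two}
If $\mu$ has at most two parts, then $b_{\lambda,\mu}(\co)$ is a polynomial in $\Z[q]$ that does not depend on $\co$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:ulm}, it suffices to treat $u_{f,\mu}$. Fix $m$ such that $f_i=0$ for $i\ge m$. An isomorphism between finite quotients of two lattices of the same rank lifts to an isomorphism of the lattices. So $u_{f,\mu}$ counts the $\GL_2(K)$-orbits of admissible chains $\La_0\supseteq\dots\supseteq\La_m$ in $K^2$, continued by $\La_{m+1}=\La_m$, that have Ulm invariants $f$ and satisfy $\La_0/\La_m\cong M_\mu$.

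Up to a scalar, such a chain is determined by the numbers $d_i\in\{0,1,2\}$ and by the walk $[\La_0],\dots,[\La_m]$ in $\mathcal X$. The walk moves exactly at the steps with $d_i=1$, and it spans a finite subtree. Call the \emph{shape} of the chain the abstract subtree, together with the walk on it and the numbers $d_i$. The possible shapes lie in a finite list that does not depend on $\co$.

The shape determines the type of $\La_0/\La_m$, through $\sum_id_i$ and the distance between the endpoints. It also determines the invariants \eqref{eq:angle}, since these depend only on $d_i$, on $d_{i+1}$, and on whether the walk backtracks at $[\La_i]$. Finally, the orbits of chains of a given shape are the orbits of embeddings of its tree. So $u_{f,\mu}$ is a finite sum of the polynomials of Lemma~\ref{lem:tree}.
\end{proof}

\end{document}
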